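# Existence of boosted, spinning equilibrium black holes in the damped harmonic gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-independent damped harmonic coordinates for a single black hole were computed numerically by Varma and Scheel, in the region outside the horizon. We prove existence theorems for these coordinates and show that they extend through the horizon. For every subextremal spin and every boost, a smooth, locally unique solution exists when the damping is weak, even though the equations are not elliptic in the ergoregion. For a Schwarzschild black hole, a solution exists at every damping amplitude up to and including the one used in simulations. For all but finitely many of these amplitudes, solutions persist under small spins and boosts. Finally, for an explicit nonstandard choice of the two positive damping factors, we give a solution in closed form for arbitrary spin and boost.

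## I. Introduction

Black hole simulations are cheaper and more accurate when the coordinates respect the approximate stationarity of the spacetime. In the generalized harmonic formulation, the coordinates are selected by

$$\Box x^a=H^a, \tag{1}$$

where $\Box$ is the scalar wave operator and $H^a$ depends on the coordinates and the undifferentiated metric. Mergers are commonly evolved with the damped harmonic choice of $H^a$ [1–3]. To start such a simulation near equilibrium, one needs a time-independent description of a single black hole (BH) in that gauge.

For $H^a=0$, Cook and Scheel [4] found this description in closed form. Varma and Scheel [5] reduced the damped problem to four coupled nonlinear equations, solved them numerically outside the horizon, and checked the result against an evolution. Their solution was used for binary initial data in Ref. [6]. Later closed-form coordinates for high spin [7] are not damped harmonic and require a gauge transition. To our knowledge, the equations of Ref. [5] have not been proved to have a solution for any nonzero damping, even in spherical symmetry. Nor do we know of a closed-form boosted, spinning solution for any positive damping factors.

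A proof faces three difficulties. (1) The equations degenerate at the horizon, and with spin they change type at the ergosurface. (2) The damping used in practice is not a small perturbation. (3) The four functions must form a coordinate system with spacelike slices.

In this work we prove existence for all spins and boosts at weak damping (Theorem 1). We then treat the full range of damping used in practice, for zero or small spin and boost (Theorem 2). Both theorems concern exactly the gauge of Ref. [5]. We also show that boosted Kerr-Schild coordinates are exactly damped harmonic for a different, explicit pair of damping factors (Theorem 3).

Several of our tools come from earlier work. Invertibility of the undamped stationary wave operator on Kerr is known [8,9]. We give a short proof that also accommodates the damping terms. The gain from commuting with radial derivatives is the red-shift mechanism of Dafermos and Rodnianski [10]. Fredholm estimates above a regularity threshold, and their stability under perturbation, follow the approach of Vasy [11]. The counting argument belongs to analytic bifurcation theory [12].

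Section II specifies the gauge. Section III treats arbitrary spin and boost at weak damping, and Sec. IV treats the full damping strength. Section V gives the closed-form solution, and Sec. VI concludes. We set $G=c=1$. The spacetime metric is $\psi_{ab}$, the lapse and shift are $N$ and $N^i$, and $g$ is the determinant of the spatial metric. The constant $C$ may change from line to line.

## II. Damped harmonic gauge

Let $L=\log(\sqrt g/N)$. The damped harmonic gauge source function [2] is

$$H^0=\frac{\mu_L L}{N},\qquad H^i=-(\mu_L L+\mu_S)\frac{N^i}{N}. \tag{2}$$

The positive damping factors $\mu_L$ and $\mu_S$ may be chosen freely. Until Sec. V we use the standard choice

$$\mu_L=\mu_S=\mu\,e^{-R^2/w^2}L^2,\qquad R^2=\sum_i(x^i-v^ix^0)^2. \tag{3}$$

Here $v^i$ is the velocity of the BH, so the Gaussian moves with it, as stationarity requires. The width $w>0$ is arbitrary and fixed.

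For a BH of mass $M$, Ref. [5] corresponds to $\mu M=1$ and $w=100M/\sqrt{34.54}$. If $\mu$ is the inverse total mass of a binary, each of its BHs has $\mu M<1$.

## III. Boosted, spinning black hole with weak damping

### A. Transformation from harmonic coordinates

Let $(V,r,\theta,\phi)$ be ingoing Kerr coordinates, with $|a|<M$. Put

$$z=r-M,\quad \kappa=\sqrt{M^2-a^2},\quad \Delta=z^2-\kappa^2,\quad \rho^2=r^2+a^2\cos^2\theta .$$

The event horizon is at $z=\kappa$. For any function $T$, with subscripts denoting derivatives,

$$\rho^2\psi^{ab}T_aT_b=\Delta T_r^2+2\big[(r^2+a^2)T_V+aT_\phi\big]T_r+T_\theta^2+\Big(\frac{T_\phi}{\sin\theta}+a\sin\theta\,T_V\Big)^2. \tag{4}$$

The harmonic coordinates of Ref. [4] are

$$x_h^0=V-r-2M\log\frac{z+\kappa}{2M},\quad x_h^1+ix_h^2=(z+ia)e^{i\phi}\sin\theta,\quad x_h^3=z\cos\theta. \tag{5}$$

As in Ref. [5], we seek coordinates $x=\Lambda(x_h+U)$. The four functions $U^a$ are independent of $V$, and the proper orthochronous Lorentz matrix $\Lambda$ sets the velocity and the spin direction. Equation (1) becomes

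$$\mathcal PU=F(U):=\rho^2\Lambda^{-1}H,\qquad \mathcal P=\partial_z\Delta\partial_z+2a\,\partial_z\partial_\phi+\nabla^2, \tag{6}$$

where $\nabla$ is the derivative on the unit sphere. The principal symbol of $\mathcal P$ is definite only where $\Delta>a^2\sin^2\theta$. Elliptic theory therefore does not apply in the ergoregion.

We work on $z\ge z_0$, where $0<z_0\le\kappa$, and impose no condition at $z_0$. Let $\mathcal H^k$ be the Sobolev space with norm

$$\|u\|_k^2=\sum_{i+j\le k}\int\big|z^i\partial_z^i\nabla^ju\big|^2\,dz\,d\Omega .$$

Let $\mathcal X^k=\{u\in\mathcal H^{k+1}:\mathcal Pu\in\mathcal H^k\}$, with the graph norm. The norm $\|u\|_k$ is equivalent to the ordinary Sobolev norm of $z^{1/2}u$ on a half cylinder with coordinate $\log z$. Hence interpolation inequalities hold, $\mathcal H^k$ is an algebra for $k\ge2$, and

$$|u|\le Cz^{-1/2}\|u\|_2 . \tag{7}$$

We call $U\in\mathcal H^5$ *admissible* if $dx^0$ is timelike and $x_h^i+U^i$ is an orientation-preserving bi-Lipschitz embedding. For this purpose the domain $z\ge z_0$ is regarded as the exterior of a Euclidean ball. By Eq. (7), admissibility is an open condition and $U\to0$ at infinity. An *equilibrium* is an admissible solution of Eq. (6). It is *smooth* if it lies in every $\mathcal H^k$.

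The source $F$ is $\rho^2$ times a Gaussian in $x_h^i+U^i$, times an analytic function of the first derivatives of $U$. It is therefore an analytic map from admissible $U\in\mathcal H^{k+1}$ to $\mathcal H^k$, for each $k\ge4$.

**Theorem 1.** *Fix any $|a|<M$, any $\Lambda$, and any $0<z_0\le\kappa$. For all sufficiently small $\mu\ge0$ there is a smooth equilibrium on $z\ge z_0$. It is the only equilibrium in a fixed $\mathcal H^5$ neighborhood of $U=0$.*

### B. Boosted harmonic slices are spacelike

We first check that $U=0$ is admissible for every boost. The spatial map in Eq. (5) is a twisted oblate spheroidal coordinate map, which is a bi-Lipschitz embedding for $z\ge z_0>0$.

The boosted time is a positive multiple of $T=x_h^0+\vec c\cdot\vec x_h$, with $|\vec c\,|<1$. Let $\vec n$ be the unit vector with polar angles $(\theta,\phi)$, and put $q=1-\vec c\cdot\vec n>0$. Then $T_V=1$ and $T_r=-q-2M/(z+\kappa)$.

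Setting $M=0$ and replacing $r$ by $z$ in Eq. (4) gives flat space, in which the gradient of $V-z+\vec c\cdot\vec x_h$ has squared norm $|\vec c\,|^2-1$. Subtracting this identity from Eq. (4) yields

$$\begin{aligned}\rho^2\psi^{ab}T_aT_b={}&-(z^2+a^2\cos^2\theta)(1-|\vec c\,|^2)-M^2q^2-(2M^2+4M\kappa)q\\&-\frac{4M}{z+\kappa}\big[z^2+a^2+aT_\phi+M(z+M+\kappa)\big].\end{aligned}$$

Since $|T_\phi|\le\sqrt{z^2+a^2}$, the square bracket is positive. Thus $dT$ is timelike for all $z>0$.

### C. Linearized equations

Linearizing $-F$ at a smooth admissible $U$ gives a matrix operator

$$B=B^z\,z\partial_z+B^A\nabla_A+B^0,$$

whose coefficients decay faster than any power of $z$, together with all their derivatives. Let $|B|$ be the supremum of the pointwise operator norm of $(B^z,B^A)$.

**Lemma 1.** *(i) $\mathcal P:\mathcal X^k\to\mathcal H^k$ is an isomorphism for every $k\ge0$.*

*(ii) If $k\ge|B|+1$, then $\mathcal P+B:\mathcal X^k\to\mathcal H^k$ is Fredholm of index zero, and*

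$$\|u\|_{k+1}\le C\big(\|(\mathcal P+B)u\|_k+\|Bu\|_0\big). \tag{8}$$

*In units $z_0=1$, and for fixed $B$ and $k$, the constant is uniform for bounded $a$ and $\kappa\ge1$.*

*Proof.* Write $\chi=\partial_z^ku$, and use a prime for $\partial_z$. Then

$$\partial_z^k\mathcal Pu=\Delta\chi''+2(k+1)z\chi'+2a\,\partial_\phi\chi'+\nabla^2\chi+k(k+1)\chi .$$

Multiply by $z^{2k+1}\chi'$ and integrate. The mixed term, which causes the change of type, is a total $\phi$ derivative and drops out. We obtain

$$\begin{aligned}&(k+\tfrac12)\int z^{2k}\big[(z^2+\kappa^2)|\chi'|^2+|\nabla\chi|^2\big]+\tfrac12z_0^{2k+1}\oint_{z_0}\big(|\nabla\chi|^2-\Delta|\chi'|^2\big)\\&\qquad=\int z^{2k+1}\chi'\cdot\big[\partial_z^k\mathcal Pu-k(k+1)\chi\big].\end{aligned}$$

The boundary term is nonnegative because $\Delta(z_0)\le0$. With $E_k(u)^2=\int z^{2k}(z^2|\chi'|^2+|\nabla\chi|^2)$, it follows that

$$(k+\tfrac12)E_k(u)\le\|z^k\partial_z^k\mathcal Pu\|_0+k(k+1)\|u\|_k. \tag{9}$$

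To justify this for all $u\in\mathcal X^k$, first project onto finitely many spherical harmonics. The projection commutes with $\mathcal P$. Then $\Delta\chi''$ is locally square integrable, so $\Delta|\chi'|^2$ has one-sided limits at the horizon. These limits vanish because $\chi'$ is square integrable. The terms at infinity vanish along a sequence of radii. Removing the projection gives Eq. (9).

For $k=0$, Eq. (9) and Hardy's inequality $\|u\|_0\le2\|zu'\|_0$ give

$$\|u\|_1\le C\|\mathcal Pu\|_0. \tag{10}$$

For $k\ge1$ we have

$$\|u\|_{k+1}\le C\big(E_k(u)+\|\mathcal Pu\|_{k-1}+\|u\|_k\big). \tag{11}$$

Indeed, $E_k$ controls the top-order terms with $k+1$ or $k$ radial derivatives. For $j=k-1,\dots,0$ in turn, apply $z^j\partial_z^j$ to

$$\nabla^2u=\mathcal Pu-(\Delta u')'-2a\,\partial_\phi u'$$

and use elliptic regularity on the sphere. This bounds the top-order terms with $j$ radial derivatives by those with $j+1$ and $j+2$.

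By induction, Eqs. (9)–(11) give $\|u\|_{k+1}\le C\|\mathcal Pu\|_k$. For (i), it remains to show that the range of $\mathcal P$ is dense. Consider sources $\sigma(z)Y_{lm}$, with $\sigma$ smooth, polynomial near $z=\kappa$, and zero at large $z$. Their span is dense. The radial equation is

$$(\Delta u')'+2iam\,u'-l(l+1)u=\sigma .$$

Its exponents at the horizon are $0$ and $-iam/\kappa$, neither of which is a positive integer. The Frobenius method therefore gives a smooth particular solution and a nonzero smooth homogeneous solution on $z\ge z_0$. At infinity the two possible behaviors are $z^l$ and $z^{-l-1}$. By Eq. (10), the homogeneous solution contains $z^l$. Subtracting a multiple of it makes the particular solution decay. This proves (i).

For (ii), the Leibniz rule gives

$$\|z^k\partial_z^kBu\|_0\le|B|E_k(u)+C\|u\|_k .$$

The first term can be absorbed on the left of Eq. (9). Equation (11) then yields $\|u\|_{k+1}\le C(\|(\mathcal P+B)u\|_k+\|u\|_k)$. Interpolate $\|u\|_k$ between $\|u\|_{k+1}$ and $\|u\|_1$, and use Eq. (10). The result is Eq. (8), with the stated uniformity.

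By Rellich's theorem and the decay of its coefficients, $B:\mathcal H^{k+1}\to\mathcal H^0$ is compact. Equation (8), applied to $tB$ for $0\le t\le1$, shows that each $\mathcal P+tB$ has finite-dimensional kernel and closed range. The index is constant along a continuous family of such operators [13], and it is zero at $t=0$. ∎

### D. Solving the nonlinear equations

Let $U_*$ be a smooth equilibrium with parameters $p_*=(a,\Lambda,\mu,z_0)$. Set $B=-F'(U_*)$, and fix $k\ge\max(4,|B|+1)$. We call $U_*$ *nondegenerate* if $\mathcal P+B$ is injective on $\mathcal X^k$. Domains with different $z_0$ are identified through the variable $z/z_0$.

**Lemma 2.** *If $U_*$ is nondegenerate, then every $p$ near $p_*$ with $z_0\le\kappa$ has a smooth equilibrium. It is unique in a fixed $\mathcal H^{k+1}$ neighborhood of $U_*$.*

*Proof.* We claim that $\|u\|_{k+1}\le C\|(\mathcal P_p+B)u\|_k$ uniformly for $p$ near $p_*$. Otherwise there are $p_n\to p_*$ and $u_n$ with $\|u_n\|_{k+1}=1$ and $(\mathcal P_{p_n}+B)u_n\to0$. A subsequence converges weakly to some $u$ in the kernel of $\mathcal P_{p_*}+B$. Equation (8) and compactness give $Bu\ne0$, contradicting nondegeneracy.

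Since the index is zero, $\mathcal P_p+B$ has a uniformly bounded inverse $\mathcal H^k\to\mathcal H^{k+1}$. By Lemma 1(ii), the inverse also maps $\mathcal H^j$ to $\mathcal H^{j+1}$ for every $j\ge k$.

With $U=U_*+u$, Eq. (6) reads

$$(\mathcal P_p+B)u=G(u):=F_p(U_*+u)-\mathcal P_pU_*+Bu .$$

Both $G(u)$ and $G'(u)$ tend to zero as $(p,u)\to(p_*,0)$. Thus $(\mathcal P_p+B)^{-1}G$ is a contraction on a small ball in $\mathcal H^{k+1}$, all of whose elements give admissible $U$. This proves existence and local uniqueness.

For smoothness, consider the iterates $u_n$ with $u_0=0$, each of which is smooth. Suppose they are bounded in $\mathcal H^j$ for some $j\ge k+1$. The chain rule gives

$$\|z^j\partial_z^jG(u_n)\|_0\le\tfrac12E_j(u_n)+C_j .$$

The coefficient of the top-order term is the derivative of $G$ with respect to the gradient of $u$. It is small on the ball and independent of $j$. In every other term, all factors have order at most $j$. Since $j\ge5$, at most one factor has order above $j-2$, and Eq. (7) bounds the rest. Equation (9) now gives

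$$(j+\tfrac12-|B|)E_j(u_{n+1})\le\tfrac12E_j(u_n)+C_j .$$

So $E_j(u_n)$ is bounded, and Eq. (11) bounds the iterates in $\mathcal H^{j+1}$. By induction, their limit is smooth. ∎

At $\mu=0$ we have $B=0$. The solution $U_*=0$ is admissible by Sec. III B and nondegenerate by Lemma 1(i). Lemma 2 therefore proves Theorem 1.

## IV. Black hole at full damping strength

We now allow all amplitudes up to the one used in Ref. [5].

**Theorem 2.** *(a) For every $\mu M\in[0,1]$, the Schwarzschild BH at rest has a spherically symmetric equilibrium, which continues analytically through the horizon. On $r\ge2M$ it satisfies*

$$0<L\le\log16,\qquad N\ge\tfrac12,\qquad r-M\le R\le4^{1/3}r .$$

*(b) For all but finitely many $\mu M\in[0,1]$, there is a $\delta>0$ with the following property. Every Kerr BH with $|a|<\delta M$, $|v|<\delta$, and any spin direction has a smooth, locally unique equilibrium on a region $z\ge z_0$ with $z_0<\kappa$.*

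In this section we use units $2M=1$, so that $z=r-\frac12$. Let $\mathcal E$ be the set of pairs $(\mu,U)$ in which $\mu M\in[0,1]$ and $U$ is a spherical equilibrium on $r\ge1$ with $L\ge0$. We show that $\mathcal E$ is compact and that $L$ cannot reach zero on it. We then follow $\mathcal E$ from $\mu=0$.

### A. Radial equations

Write $x^0=V-h(r)$ and $x^i=R(r)n^i$, and define

$$f=1-\frac1r,\qquad b=1-fh',\qquad \nu=\mu e^{-R^2/w^2}\in[0,2].$$

Then

$$N^{-2}=h'(1+b)=\frac{1-b^2}{f},\qquad N^i=N^2bR'n^i,\qquad \sqrt{-\psi}=\frac{r^2}{R^2R'} .$$

The gauge condition becomes

$$(r^2b)'=\frac{r^2\nu L^3}{N},\qquad (r^2fR')'-2R=-r^2\nu L^2(1+L)NbR'. \tag{12}$$

Introduce

$$y=\frac{rR'}{R},\qquad S=\frac{R^3}{r^3},\qquad \beta=Nb,\qquad W=\sqrt{-\psi}=\frac1{Sy}=N^2e^L ,$$

so that $\beta^2=N^2-f$. Equations (12) imply

$$\begin{aligned}(r-1)(\log N^2)'&=1+3f-4N^2+2r\nu L^3\beta,\\(r-1)(\log y)'&=2/y-1-fy-r\nu L^2(1+L)\beta,\\(r-1)(\log S)'&=3f(y-1).\end{aligned} \tag{13}$$

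Two linear combinations of these will be needed:

$$(r-1)L'=4N^2-2fy-2/y+r\nu L^2(1-L)\beta, \tag{14}$$

$$(r-1)(\log W)'=1+3f-2fy-2/y+r\nu L^2(1+L)\beta. \tag{15}$$

### B. Bounds on the solutions

Consider an element of $\mathcal E$. Since $b(1)=1$ and $L\ge0$, the first of Eqs. (12) gives $r^{-2}\le b\le1$. Hence

$$N^{-2}\le1+r^{-1}+r^{-2}+r^{-3}\le4,\qquad \frac1{2r^2}\le\beta\le N. \tag{16}$$

The second of Eqs. (12) gives $[r^2fz^2(R/z)']'\le0$. The bracket vanishes at $r=1$, so $R/z$ is nonincreasing, and its limit at infinity is 1. Therefore

$$R\ge z,\qquad S\ge\tfrac18,\qquad y\le r/z\le2,\qquad fy^2<1. \tag{17}$$

At the horizon $f=0$ and $\beta=N$. There, Eq. (14) and the inequality $L(1-L)\le\frac14$ give

$$S(1)=e^{-L}\Big[2+\frac{\nu L^2(1-L)}{2N}\Big]\le e^{-L}\Big(2+\frac L2\Big)\le2. \tag{18}$$

The last inequality is strict if $L(1)>0$. Since $(R^3)'=3r^2/W\le12r^2$, we obtain $S\le4$ everywhere.

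At infinity $L\to0$ and $N\to1$. If $L$ exceeds 1, it attains a maximum. The left side of Eq. (14) vanishes there, even if the maximum is at $r=1$. Thus $N^2y\ge\frac12$ at that point, and $e^L=1/(N^2yS)\le16$.

Similarly, at a maximum of $N$, Eqs. (13) give $4N^2\le4+CN$, because $R\ge z$ bounds $r\nu$. Finally, $y=e^{-L}/(N^2S)$. So $N$, $y$ and $S$ lie between positive constants, uniformly on $\mathcal E$.

### C. Regularity at the horizon

Write Eqs. (13) as $(r-1)\mathbf Z'=\Phi(r,\mathbf Z)$, with $\mathbf Z=(\log N^2,\log y,\log S)$. At the horizon $\Phi=0$, which means

$$4N^2=1+2\nu NL^3,\qquad 2/y=1+\nu NL^2(1+L).$$

The third row of the Jacobian $\partial\Phi/\partial\mathbf Z$ vanishes there. Its upper left block is $-I-\nu N\mathsf A$, where

$$\mathsf A=\begin{pmatrix}L^3+6L^2&6L^2\\ \frac12L^3-\frac52L^2-2L&L^3-2L^2-2L\end{pmatrix}.$$

We have

$$\det\mathsf A=L^4(1+L+L^2)\ge0,\qquad \operatorname{tr}\mathsf A=2L^3+4L^2-2L\ge-\tfrac14 .$$

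The trace is negative only if $L<\frac12$. In that case $4N^2\le1+N/2$, so $N<1$. Thus $\nu N\operatorname{tr}\mathsf A\ge-\frac12$ in all cases, and the block has negative trace and positive determinant. The Jacobian consequently has a simple eigenvalue $0$ and two eigenvalues with negative real part.

It follows that $\mathbf Z(1)$ determines a $C^1$ solution uniquely. Indeed, let $D$ be the difference of two such solutions. In a suitable Euclidean norm, $(r-1)^{-1/2}|D|$ is nonincreasing near $r=1$. It also tends to zero as $r\to1$, so $D=0$. The same argument applies to the linearized system.

We also use the Briot–Bouquet theorem [14]. If $\Phi$ is analytic, $\Phi(1,\mathbf Z_0)=0$, and the Jacobian has no positive integer eigenvalue, then there is a unique solution analytic near $r=1$ with $\mathbf Z(1)=\mathbf Z_0$. The majorant proof is locally uniform in the data, so this solution depends continuously on $(\mu,\mathbf Z_0)$. By the uniqueness just shown, every element of $\mathcal E$ agrees with such a solution. In particular, $h$ and $R$ continue analytically through the horizon.

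We can now prove compactness. Given a sequence in $\mathcal E$, pass to a subsequence along which $\mu$ and $\mathbf Z(1)$ converge. Then $\mathbf Z$ converges smoothly near $r=1$. By the bounds of Sec. IV B, it does so on every bounded interval.

Equations (13) and (16) bound each derivative of $\mathbf Z$ by a power of $r$, while $\nu$ has uniform Gaussian decay. So the sources $F$ converge in every $\mathcal H^j$. By Lemma 1(i), $U=\mathcal P^{-1}F$ converges in every $\mathcal X^j$. The bounds pass to the limit and keep it admissible. Hence $\mathcal E$ is compact in every $\mathcal X^j$, and its elements are smooth.

### D. Positivity of $L$

**Lemma 3.** *Every element of $\mathcal E$ has $L>0$ on $[1,\infty)$.*

*Proof.* Suppose first that $L(1)=0$. The damping terms then vanish to second order at $r=1$. So $\mathbf Z'(1)$ agrees with that of the undamped solution with the same horizon values, namely $b=r^{-2}$ and $R=2^{4/3}z$. That solution has $L'(1)=-\frac72$, contradicting $L\ge0$. Hence $L(1)>0$, and $S(1)<2$ by Eq. (18).

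Now suppose that $L(r_*)=0$ for some $r_*>1$. Put $\alpha=fy$, $\gamma=1/y$, and $Q=4N^2-2\alpha-2\gamma$. Since $r_*$ is a minimum of $L$, Eq. (14) gives $Q=0$ and $Q'\ge0$ there. At $r_*$, Eqs. (13) reduce to

$$\begin{aligned}(r-1)(N^2)'&=N^2(1+3f-4N^2),\\(r-1)\alpha'&=\alpha(2\gamma-\alpha-f),\\(r-1)\gamma'&=\gamma(1+\alpha-2\gamma).\end{aligned}$$

Using $\alpha\gamma=f$ and $\alpha+\gamma=2N^2$, we find

$$(r-1)Q'=2\alpha\Big[2(3\gamma-1)(N^2-1)-\frac1r\Big].$$

By Eq. (17), $\gamma\ge\frac12$ and $\gamma>\alpha$. The first inequality forces $N>1$. The second gives $\gamma=N^2+\sqrt{N^4-f}$. At $r_*$ we therefore have

$$W=N^2>1,\qquad S=\frac{\gamma}{N^2}=1+\sqrt{1-f/N^4}>1+r^{-1/2}. \tag{19}$$

We show that the solution cannot reach such a state. Since $S(1)<2$, there is a last radius $r_1<r_*$ at which $S=1+r^{-1/2}$. There $(R^3)'\ge(r^3+r^{5/2})'$, which says that $1/W\ge1+\frac56r^{-1/2}$. With Eq. (16), this gives

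$$W(r_1)<1,\qquad e^{L(r_1)}\le\frac{1+3r_1^{-1/2}}{1+\frac56r_1^{-1/2}}\le\frac{24}{11}<e .$$

On $[r_1,r_*]$ we have $S\ge1+r^{-1/2}$. At any point of this interval with $L=1$, Eq. (14) gives

$$(r-1)L'=N^2(4-2eS)-2fy<0 .$$

Hence $L<1$ throughout the interval.

Next consider a point of the interval with $W=1$, so that $y=1/S$ and $N^2=e^{-L}$. The function $S+f/S$ increases for $S\ge1$, and it equals 2 at $S=1+r^{-1/2}$. The undamped terms in Eq. (15) therefore satisfy

$$1+3f-2(S+f/S)\le-\frac3r .$$

For the damping term, put $d=1-e^{-L}$, so that $\beta^2=1/r-d$. We may assume $L>0$, since otherwise the term vanishes. Maximizing $r^3-d\,r^4$ over $r$ gives

$$r^2\beta\le\frac{3\sqrt3}{16}\,d^{-3/2}.$$

For $L\le1$, concavity gives $d\ge(1-e^{-1})L$. Since $(1-e^{-1})^3>\frac14$, it follows that $L^2(1+L)d^{-3/2}<4$. With $\nu\le2$, Eq. (15) yields

$$(r-1)(\log W)'\le\frac1r\Big(\frac{3\sqrt3}{2}-3\Big)<0 .$$

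So $W$ cannot reach 1 from below on $[r_1,r_*]$. This contradicts Eq. (19). ∎

By Eqs. (5) and (7), $L=2/r+O(r^{-3/2})$ at large $r$, uniformly for $U$ in bounded subsets of $\mathcal H^5$. Together with Lemma 3, this shows that $\mathcal E$ is relatively open among all spherical equilibria with $\mu M\in[0,1]$.

### E. Continuation in damping, spin and boost

By compactness, we can fix one $k\ge4$ with $k\ge|B|+1$ on all of $\mathcal E$. Nondegeneracy will always refer to all perturbations in $\mathcal X^k$, including nonspherical ones. Let $n(\mu)$ be the number of nondegenerate elements of $\mathcal E$ with amplitude $\mu$. We claim that $n(\mu)$ is odd for all but finitely many $\mu$.

First we describe $\mathcal E$ locally. The proof of Lemma 1 shows that the linearization, restricted to spherical perturbations, has index zero. Its kernel has dimension at most one. Indeed, a kernel element $u$ gives a solution $\delta\mathbf Z$ of the linearized Eqs. (13), and $\delta\mathbf Z(1)$ lies in the one-dimensional null space of the horizon Jacobian. If $\delta\mathbf Z(1)=0$, then $\delta\mathbf Z=0$, so $Bu=0$ and $u=0$.

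If the spherical kernel is trivial, the nearby spherical solutions form a single analytic arc. Otherwise, Lyapunov–Schmidt reduction identifies them with the zeros of one real analytic function of two variables. If this function vanishes identically, all nearby solutions are degenerate. If it does not, Puiseux's theorem says that its zero set is locally either a point or a finite union of injective analytic arcs $t\mapsto(\mu(t),U(t))$, $|t|<\epsilon$, meeting only at $t=0$.

Along each arc, the full linearization is an analytic family of Fredholm operators of index zero. Its invertibility is decided locally by an analytic determinant. So either every point of the arc is degenerate, or every point with small $t\ne0$ is nondegenerate. Call the arc *good* in the second case.

On a good arc $\mu(t)$ is not constant, since otherwise $dU/dt$ would supply kernel elements. Hence $\mu(t)$ is strictly monotone on each of the two halves of the arc, for small $|t|$.

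Now fix an amplitude $\mu_*$. By the local description and compactness, the closure of the set of nondegenerate elements has finitely many points with amplitude $\mu_*$. For $\mu$ near $\mu_*$, all nondegenerate elements lie on good arcs through these points. Each half of such an arc supplies exactly one solution for each nearby $\mu$ on one side of $\mu_*$. These solutions belong to $\mathcal E$ by the openness shown in Sec. IV D.

Thus $n(\mu)$ is finite and constant on each side of $\mu_*$. For $0<\mu_*M<1$, its two values add up to twice the number of good arcs, so they have the same parity. At $\mu=0$ the only solution is $U=0$, which is nondegenerate, so $n(\mu)=1$ for small $\mu$. Covering the range of amplitudes by finitely many of these neighborhoods proves the claim.

The amplitudes that occur in $\mathcal E$ are therefore dense. By compactness, every amplitude occurs. With the results of Secs. IV B–D, this proves Theorem 2(a).

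For (b), choose $\mu$ with $n(\mu)$ odd, and apply Lemma 2 at a nondegenerate element, with $p_*=(0,I,\mu,M)$. This gives equilibria for small $a$, small boosts, and $z_0$ slightly below $M$. Fix such a $z_0$, and reduce $\delta$ so that $\kappa>z_0$. Spatial rotations preserve Eqs. (2) and (3), so every spin direction is covered. ∎

## V. A solution in closed form

So far we have kept the standard damping factors. Equation (2) allows other choices, and one of them leads to an explicit solution.

In Kerr-Schild coordinates with any boost and spin direction,

$$\psi^{ab}=\eta^{ab}-\frac{2Mr}{\rho^2}\,\ell^a\ell^b,\qquad \sqrt{-\psi}=1 .$$

In the rest frame the null covector is $\ell_a=(1,\vec n)$. After a boost with velocity $\vec v$, its time component is $\ell_0=(1-\vec v\cdot\vec n)/\sqrt{1-v^2}>0$.

**Theorem 3.** *Regard $\omega=1/(r\ell_0)$ as a prescribed function of the coordinates, and choose*

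$$\mu_S=\omega N,\qquad \mu_L=\omega N\,\frac{e^L-1}{L}. \tag{20}$$

*Then, for every spin and every boost, Kerr-Schild coordinates satisfy Eqs. (1) and (2) exactly throughout $r>0$.*

*Proof.* For any metric, Eqs. (2) and (20) give $H^0=\omega(e^L-1)$ and $H^i=-\omega e^LN^i$. Equivalently,

$$H^a=-\omega\big(\sqrt{-\psi}\,\psi^{a0}-\eta^{a0}\big). \tag{21}$$

For the Kerr-Schild metric $\ell^0=-\ell_0$, so $H^a=-2M\ell^a/\rho^2$.

In ingoing Kerr coordinates, $\ell^b\partial_b=\partial_r$ and the volume density is $\rho^2\sin\theta$. The Cartesian components $\ell^a$ are independent of $r$. Therefore

$$\Box x^a=\partial_b\psi^{ab}=-\frac{\ell^a}{\rho^2}\,\partial_r(2Mr)=-\frac{2M}{\rho^2}\,\ell^a=H^a .\qquad∎$$

Two damping factors suffice for four equations because both $\Box x^i$ and the shift are parallel to $\ell^i$. The factors in Eq. (20) are positive, smooth at $L=0$, and free of metric derivatives. They therefore leave the principal part of the evolution equations unchanged. They fall off as $1/r$.

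Up to a factor $\sqrt{-\psi}$, Eq. (21) has the form of the gauge source used by Szilágyi et al. [15], who took $\omega$ constant away from the outer boundary. The new point is that the weight $1/(r\ell_0)$ makes boosted, spinning Kerr-Schild coordinates an exact equilibrium.

On the horizon of a Schwarzschild BH at rest, Eq. (20) gives $M\mu_L\approx0.51$ and $M\mu_S\approx0.35$. The standard factors of Ref. [5], evaluated on the same metric, are both about $0.47/M$. This suggests, without proving it, why the slices computed in Ref. [5] lie so close to Kerr-Schild slices.

## VI. Conclusion

We have proved that the equations of Varma and Scheel define regular, horizon-penetrating coordinates in two regimes. At weak damping this holds for every subextremal spin and every boost. Over the whole range $\mu M\le1$ it holds for Schwarzschild and, apart from finitely many amplitudes, for small spins and boosts. With the damping factors of Eq. (20), an equilibrium is available in closed form for all spins and boosts.

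Several questions remain open. For the standard factors, we have not treated large spin or boost together with $\mu M\sim1$. We have not located the exceptional amplitudes in Theorem 2(b), so we cannot exclude that $\mu M=1$ is one of them. Our uniqueness statements are local, and the global uniqueness asserted in Ref. [5] remains unproved.

Finally, we have not studied dynamical stability or performed evolutions. Since superposed Kerr-Schild data are already widely used, a natural next step is to test Eq. (20), with $\omega$ adapted to each BH, as a way to start binary simulations near a damped harmonic equilibrium.
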